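\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\title[The open swallowtail formula]{An elementary proof of the open swallowtail formula for the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hovinen showed that the discriminant of binary forms of degree $n$ is the determinant of an explicit matrix which presents the open swallowtail of Arnol'd and Givental, and that this formula is inequivalent to the classical ones. The original proof forms the mapping cone of a map between two resolutions, each obtained from a spectral sequence.

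We prove the theorem, for the same matrix, using Cramer's rule and an evaluation at the form $x^n+y^n$ in place of the homological algebra. The same argument yields a second, smaller presentation. From it we recover the comparison with Arnol'd's construction and compute the nullity of the matrix at every monic polynomial, which answers a question of Hovinen.
\end{abstract}

\maketitle

Fix an integer $n\geq 3$ and an algebraically closed field $\KK$ of characteristic zero. The binary forms
\[ F=a_0x^n+a_1x^{n-1}y+\cdots+a_ny^n \]
which have a repeated root make up a hypersurface $\Delta\subset\PP^n$. Its equation, the \emph{discriminant} $D_n$, is irreducible and homogeneous of degree $2n-2$. On a monic polynomial $f$ it is a fixed nonzero constant times $\prod f(\xi)$, where $\xi$ runs over the roots of $f'$ with multiplicity. These classical facts \cite[Chapter 12]{GKZ94} are all that we assume about it.

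\begin{definition*}
A \emph{determinantal formula} for $D_n$ is a square matrix of polynomials in the $a_i$ with determinant in $\KK^\times D_n$. Two formulae are \emph{equivalent} if their cokernels are locally isomorphic, and a formula is \emph{trivial} if it is equivalent to the $1\times1$ matrix $(D_n)$.
\end{definition*}

The formulae of B\'ezout, Sylvester and Cayley lie in a single equivalence class, that of the normalization of $\Delta$. Hovinen \cite{Hov08} found a formula outside this class, nontrivial for $n>3$. It presents the \emph{open swallowtail}, a partial normalization of $\Delta$ which goes back to Arnol'd \cite{Arn81} and Givental \cite{Giv82,Giv88}. For the classification of formulae when $n=4$, see \cite{Hov09} and the account in \cite{BFI20}; for other matrix factorizations of $D_n$, see \cite{FIMT22}.

The only proof of Hovinen's theorem known to us is the original one. It identifies the relative differentials of the normalization globally, with the help of results on coincident root loci, and deduces by a depth estimate that the open swallowtail is maximal Cohen--Macaulay. It then pushes forward two Koszul complexes by spectral sequences, lifts the universal derivation to the resulting resolutions, and prunes the mapping cone. The determinant is identified last, through the correspondence of \cite{Eis80}.

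Here we argue in the opposite order. By Cramer's rule, a square matrix of relations among generators of the open swallowtail accounts for \emph{all} the relations as soon as its determinant is $D_n$. For Hovinen's matrix this can be checked by counting degrees and evaluating at one form. Thus no complex has to be proved exact, and the Cohen--Macaulay property is a consequence. The matrix is of course Hovinen's. So are the map $\beta$ and the identity \eqref{EqLift} below, which are a differential of one of his resolutions and his lifting of the derivation, written in one variable. We verify all that we need about them, and use no result of \cite{Hov08}.

Section \ref{SecPrelim} defines the open swallowtail and proves the lemma based on Cramer's rule. Section \ref{SecMatrix} completes the proof of the main theorem. The remaining sections are supplements and do not depend on Section \ref{SecMatrix}. Section \ref{SecSecond} presents the open swallowtail by a multiplication operator, Section \ref{SecArnold} compares it with Arnol'd's variety, and Section \ref{SecRoots} determines what its matrix records about the roots of a polynomial.

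\section{Preliminaries}\label{SecPrelim}

Let $\bar\Delta\subset\PP^n\times\PP^1$ be the subscheme $F_x=F_y=0$, and let $\pi:\bar\Delta\to\Delta$ be the projection. This is the usual normalization of $\Delta$.

\begin{definition}[{\cite[\S2]{Hov08}}]
The \emph{open swallowtail} $\Scal$ is the kernel of the universal derivation $d:\pi_*\Ocal_{\bar\Delta}\to\pi_*\Omega^1_{\bar\Delta/\Delta}$.
\end{definition}

Put $m:=n-1$. We set $y=1$, write a prime for $d/dx$, and abbreviate
\[ f:=F,\qquad (P,Q):=(F_x,F_y),\qquad \Phi=(p,q,r):=(F_{xx},F_{xy},F_{yy}). \]
Then $f'=P$ and $nf=xP+Q$, and likewise, by Euler's identity,
\begin{equation}\label{EqEuler}
P'=p,\qquad mP=xp+q,\qquad Q'=q,\qquad mQ=xq+r.
\end{equation}
Hence $P,Q$ generate the ideal $(f,f')$, and $p,q,r$ generate $(f,f',f'')$.

Let $R_0$ and $R_1$ be the coordinate rings of the charts $a_0=1$ and $a_1=1$ of $\PP^n$. The letter $R$ stands for $R_0$, $R_1$ or $\KK[a_0,\dots,a_n]$. Consider the $R$-algebra $N:=R[x]/(f,f')$ and its subalgebra
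\[ S:=\{\,s\in R[x] : s'\in(f,f',f'')\,\}\big/(f,f'). \]
On either chart $[1:0]$ is never a repeated root, so the part of $\bar\Delta$ over the chart is $\Spec N$. Since $\Omega^1_{N/R}=\bigl(R[x]/(f,f',f'')\bigr)\,dx$ and $ds=s'\,dx$, the module of sections of $\Scal$ on the chart is $S$.

The following lemma takes the place of all the exactness arguments.

\begin{lemma}\label{LemCramer}
Let $M$ be a $k\times k$ matrix over $R$, and let $\varphi:R^k\to N$ be an $R$-linear map with $\varphi M=0$ and $1\in\im\varphi$.
\begin{enumerate}
\item[(a)] $D_n$ divides $\det M$.
\item[(b)] If $\det M\in\KK^\times D_n$, then $\varphi$ induces an isomorphism $\coker M\cong\im\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(\det M)\varphi=\varphi M\adj M=0$, so $\det M$ kills $1\in N$ and lies in $(f,f')$. It therefore vanishes at every form with a repeated root $[\xi:1]$. Such forms are dense in $\Delta$, and $D_n$ is irreducible.

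(b) Let $v\in\ker\varphi$, and let $M_i$ be $M$ with its $i$th column replaced by $v$. Part (a) applies to $M_i$, so $z_i:=\det M_i/\det M$ lies in $R$. By Cramer's rule, $v=Mz$.
\end{proof}

\section{The presentation matrix}\label{SecMatrix}

\subsection{Defining the matrix}

Let $L:=R((x^{-1}))$ be the ring of Laurent series with finitely many positive powers of $x$. Write $[u]$ for the polynomial part of $u\in L$, taken entrywise on vectors. Checking on monomials shows that
\begin{equation}\label{EqCommute}
[u]'=[u'],\qquad x[u]'=[xu'].
\end{equation}
Let $T_k\subset L$ be the free $R$-module with basis $x^{-k},\dots,x^{-1}$, and let $\tau:L^3\to T_{n-2}^3$ discard all the other powers of $x$. For $g\in L$ put
\[ \delta(g):=(-g',\ mg+xg',\ -2mxg-x^2g'),\qquad b(g):=P[Qg]-Q[Pg]. \]
We define $H:T_{2n-4}\oplus T_{n-1}\to T_{n-2}^3\oplus R$, a square matrix of size $3n-5$, by
\[ H(g,0):=\bigl(\tau(g\Phi),\ 0\bigr),\qquad H(0,g):=\bigl(m^{-2}\tau\delta(g),\ b(g)|_{x=0}\bigr). \]

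This is the matrix
\[ \begin{pmatrix}\partial_2&D_1\\ 0&A_{(y^{n-2})}\end{pmatrix} \]
of \cite[\S3]{Hov08}, where $T_k$ appears as $H^1(\PP^1,\Ocal(-k-1))$. Indeed, $\tau(g\Phi)$ and $m^{-2}\tau\delta(g)$ are the formulae defining $\partial_2$ and $D_1$ there, with $y=1$. Also, $b$ on $T_{n-1}$ is the B\'ezout matrix $A$, up to the choice of an overall sign, because
\[ \sum_{k\geq1}b(x^{-k})\,t^{k-1}=\frac{P(t)Q(x)-P(x)Q(t)}{x-t}. \]

\subsection{The determinant and the cokernel}

\begin{theorem}\label{ThmMain}
Over $\KK[a_0,\dots,a_n]$ we have $\det H\in\KK^\times D_n$. On each of the charts $a_0=1$ and $a_1=1$, the matrix $H$ presents the open swallowtail.
\end{theorem}

The statement in \cite{Hov08} is made on the set $\{y\neq0\}$. Our two charts cover exactly the forms whose repeated roots all lie in that set.

\begin{proof}
Using the dot and cross products on $L^3$, put
\[ \beta(h):=\Phi\cdot[h\times\Phi]\in(f,f',f'')\qquad(h\in L^3). \]
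If $h$ is polynomial, then $\beta(h)=\Phi\cdot(h\times\Phi)=0$. If $h$ involves only powers below $x^{-(n-2)}$, then $[h\times\Phi]=0$. Hence $\beta\tau=\beta$. Define
\[ \varphi:T_{n-2}^3\oplus R\to S,\qquad \varphi(h,c):=c+\int_0^x\beta(h), \]
where the integral is the primitive with constant term zero. Note that $\varphi(0,1)=1$. By Lemma \ref{LemCramer}(b), the theorem follows from three assertions.

\smallskip
\emph{Step 1: $\varphi H=0$.} Since $g\Phi\times\Phi=0$, we have $\varphi H(g,0)=0$. For the other columns it suffices to show that
\begin{equation}\label{EqLift}
m^2\,b(g)'=\beta(\delta(g)),
\end{equation}
for then $\varphi H(0,g)$ is the class of $b(g)\in(f,f')$. Put $u:=Qg$ and $v:=-Pg$, so that $b(g)=P[u]+Q[v]$. By \eqref{EqEuler} and \eqref{EqCommute},
\[ m\,b(g)'=\Phi\cdot\bigl[(mu+xu',\ \ mv+xv'+u',\ \ v')\bigr]. \]
Write $\delta(g)=(h_1,h_2,h_3)$. From $mu=(xq+r)g$ and $mu'=mqg+(xq+r)g'$, and the analogous expressions for $v$, we read off
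\begin{align*}
m(mu+xu')&=h_2r-h_3q, & mu'&=h_2q-h_1r,\\
m(mv+xv')&=h_3p-h_2q, & mv'&=h_1q-h_2p.
\end{align*}
So $m$ times the vector in brackets is $\delta(g)\times\Phi$, which proves \eqref{EqLift}.

\smallskip
\emph{Step 2: $\det H\in\KK^\times D_n$.} Take $R=\KK[a_0,\dots,a_n]$. The blocks $\partial_2$, $D_1$ and $A_{(y^{n-2})}$ have degrees $1$, $0$ and $2$ in the $a_i$, so $\det H$ is homogeneous of degree $(2n-4)+2=\deg D_n$. It is divisible by $D_n$, by Lemma \ref{LemCramer}(a). It remains to find one form at which $H$ is surjective.

At $F=x^n+y^n$ we have $(P,Q)=n(x^m,1)$ and $\Phi=nm(x^{n-2},0,1)$. The first $2n-4$ columns then span the first and third copies of $T_{n-2}$. Modulo these, $H(0,x^{-k})$ is the element $m^{-2}(m-k)x^{-k}$ of the second copy when $1\leq k<m$, and is the element $-n^2$ of the last summand when $k=m$. Thus $H$ is surjective there.

\smallskip
\emph{Step 3: $\im\varphi=S$ over $R_0$ and over $R_1$.} Over $R_0$, the polynomials $P$ and $p$ have degrees $n-1$ and $n-2$ and invertible leading coefficients; put $\epsilon:=(1/p,0,0)\in L^3$. Over $R_1$ the same holds for $Q$ and $q$; put $\epsilon:=(0,1/q,0)$. Dividing by $P$ or $Q$, we may represent any element of $S$ by a polynomial $s$ of degree at most $n-2$, so that $[s'\epsilon]=0$. By the definition of $S$, we have $s'=w\cdot\Phi$ with $w\in R[x]^3$. Now
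\[ (\epsilon\times w)\times\Phi=(\epsilon\cdot\Phi)\,w-(w\cdot\Phi)\,\epsilon=w-s'\epsilon \]
has polynomial part $w$. Hence $\beta(\epsilon\times w)=s'$ and $s=\varphi\bigl(\tau(\epsilon\times w),s(0)\bigr)$.
\end{proof}

\begin{corollary}\label{CorMCM}
The sheaf $\Scal$ is maximal Cohen--Macaulay of rank one on all of $\Delta$.
\end{corollary}

\begin{proof}
The definition of $\Scal$ is invariant under $\mathrm{GL}_2(\KK)$, and the translates of the chart $a_0=1$ cover $\PP^n$, so we may work over $R_0$. There $S$ is the cokernel of the injective matrix $H$, and has projective dimension one at each point of $\Delta$. By the Auslander--Buchsbaum formula its depth is one less than the dimension of the ambient local ring, as required. Its rank on $\Delta$ is its length over the discrete valuation ring $(R_0)_{(D_n)}$. This is the valuation of $\det H$, namely one.
\end{proof}

\begin{corollary}\label{CorNew}
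On the chart $a_0=1$, the minimal number of generators of $S$ is $n-2$. The formula $H$ is inequivalent to the classical ones, and it is nontrivial for $n>3$.
\end{corollary}

\begin{proof}
At $F=x^n$ we have $\Phi=(nmx^{n-2},0,0)$ and $b=0$. The first $2n-4$ columns of $H$ span the first copy of $T_{n-2}$. Modulo this, the other columns are
\[ m^{-2}\,\tau\bigl(0,\ (m-k)x^{-k},\ (k-2m)x^{1-k}\bigr),\qquad 1\leq k\leq m. \]
They are nonzero and involve disjoint sets of basis vectors. So $H$ has nullity $(3n-5)-(n-2)-(n-1)=n-2$ at $x^n$. The module $S$ is graded by $\deg x=1$ and $\deg a_i=i$, and the graded Nakayama lemma gives the first assertion.

Equivalent formulae have the same nullity at every form. At $x^n$ the B\'ezout matrix vanishes, so it has nullity $n-1$, while $(D_n)$ has nullity $1$.
\end{proof}

\section{A second presentation}\label{SecSecond}

From now on $R=R_0$, so that $f$ is monic. In this setting Lemma \ref{LemCramer} gives a presentation with still less computation. The derivative of a multiple of $(f')^2$ is a multiple of $f'$, so we may define
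\[ E:=\{\,g\in R[x]/((f')^2) : f'\text{ divides }g'\,\}. \]
This is an $R$-algebra, and it contains $f$. Each of its elements has a unique representative $g$ of degree at most $2n-3$, and then $g'/f'$ has degree at most $n-3$. Hence $E$ is free with basis
\[ 1,e_0,\dots,e_{n-3},\qquad\text{where } e_j:=\int_0^xt^jf'(t)\,dt. \]
Let $M$ be the $(n-1)\times(n-1)$ matrix of multiplication by $f$ in this basis. Explicitly, if $g$ is a basis element and $\rho$ is the remainder of $fg$ on division by $(f')^2$, then the column of $g$ consists of $\rho(0)$ followed by the coefficients of $\rho'/f'$.

The use of such integrals to describe the open swallowtail is due to Givental \cite{Giv82,Giv88}, whose results also imply that Arnol'd's variety is Cohen--Macaulay; see \cite{SvS04}, and compare the ramification modules of \cite[\S6]{Ish12}. Presenting a module by a multiplication operator on a free module is a standard device, as in \cite{MP89}. The advantage of working modulo $(f')^2$ is that the fibres of $E$ split by the Chinese remainder theorem.

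\begin{lemma}\label{LemLocal}
Specialize $M$ at a monic polynomial $f\in\KK[x]$. Its determinant is then $\prod f(\xi)$, taken over the roots of $f'$ with multiplicity. Its nullity is $\sum\max(1,\mu-2)$, where $\mu$ runs over the multiplicities of the distinct repeated roots of $f$.
\end{lemma}

\begin{proof}
The construction of $E$ and its basis works equally over $\KK$, so the specialized matrix is multiplication by $f$ on the corresponding subalgebra of $\KK[x]/((f')^2)$. That subalgebra is a product over the distinct roots $\xi$ of $f'$. If $\xi$ has multiplicity $k$ in $f'$ and $t:=x-\xi$, its factor is
\[ \{\,g\in\KK[t]/(t^{2k}) : t^k\text{ divides }g'\,\}=\langle1,\ t^{k+1},\dots,t^{2k-1}\rangle, \]
of dimension $k$. The element $f-f(\xi)$ has order exactly $k+1$ in $t$. It kills every basis vector other than $1$, and it is zero in this factor only when $k=1$. So it acts nilpotently, with nullity $\max(1,k-1)$. Therefore $f$ acts with determinant $f(\xi)^k$. If $f(\xi)=0$, then $\mu=k+1$ and $f$ acts with nullity $\max(1,\mu-2)$.
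\end{proof}

\begin{theorem}\label{ThmSecond}
We have $\det M\in\KK^\times D_n$, and reduction modulo $(f,f')$ induces an isomorphism $\coker M=E/fE\cong S$. The module $S$ is generated by $1,e_1,\dots,e_{n-3}$.
\end{theorem}

\begin{proof}
Lemma \ref{LemLocal} gives the determinant. The reduction map $E\to N$ kills $fE$, sends $1$ to $1$, and takes values in $S$. Conversely, suppose $s'=uf+vf'+wf''$, and choose $U\in R[x]$ with $U'=u$. Then
\[ (s-Uf-wf')'=(v-U-w')f', \]
so the class of $s$ comes from $E$. Now apply Lemma \ref{LemCramer}(b). The generator $e_0=f-a_n$ may be omitted, since it equals $-a_n$ in $S$.
\end{proof}

The first column of $M$ is $(a_n,1,0,\dots,0)^T$. Pivoting on its entry $1$ leaves a presentation of the minimal size $n-2$.

\begin{example}
For $f=x^4+a_2x^2+a_3x+a_4$ one finds
\[ M=\begin{pmatrix}
a_4 & -\frac1{16}a_2a_3^2 & -\frac9{160}a_3^3\\[3pt]
1 & a_4-\frac14a_2^2 & -\frac4{15}a_2a_3\\[3pt]
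0 & \frac{15}8a_3 & a_4-\frac14a_2^2
\end{pmatrix}, \]
and $256\det M$ is the familiar expression
\[ 256a_4^3-128a_2^2a_4^2+144a_2a_3^2a_4+16a_2^4a_4-4a_2^3a_3^2-27a_3^4. \]
The nullity is two exactly when $a_3=0$ and $4a_4=a_2^2$, that is, when $f$ is a square.
\end{example}

\section{Comparison with the construction of Arnol'd}\label{SecArnold}

For $k\geq0$, let $\Sigma_{n+k,k+2}$ be the reduced variety of polynomials $G$ of degree $n+k$ which have a root of multiplicity at least $k+2$, scaled so that $G^{(k)}$ is monic. It maps to $\Delta$ by $G\mapsto G^{(k)}$. Givental \cite{Giv82} proved that these varieties stabilize from $k=n-3$ on. The stable one is Arnol'd's open swallowtail, and Hovinen \cite[\S4]{Hov08} identified its coordinate ring with $S$. Both facts follow from Theorem \ref{ThmSecond}.

\begin{theorem}
For every $k\geq n-3$, the coordinate ring of $\Sigma_{n+k,k+2}$ is isomorphic to $S$ as an $R$-algebra.
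\end{theorem}

\begin{proof}
Solving $f=f'=0$ for $a_{n-1}$ and $a_n$ shows that $N$ is a polynomial ring. Its points are the pairs $(f,\xi)$ with $\xi$ a repeated root of $f$. Send such a pair to the unique $G$ with $G^{(k)}=f$ which is divisible by $(x-\xi)^{k+2}$. This is a surjective morphism $\Spec N\to\Sigma_{n+k,k+2}$, so it identifies the coordinate ring of the target with the subring of $N$ generated by the coefficients of $G$. Up to nonzero constants, these are the $a_i$ together with
\[ G^{(k-j)}(0)=\int_\xi^0\frac{(-t)^j}{j!}f'(t)\,dt=\frac{(-1)^{j+1}}{j!}\,e_j(\xi),\qquad1\leq j\leq k, \]
by Taylor's formula. The subring is thus the $R$-algebra generated by $e_1,\dots,e_k$. It lies in $S$ because every $e_j$ does, and it contains $S$ for $k\geq n-3$ by Theorem \ref{ThmSecond}.
\end{proof}

\section{Application to the multiplicities of roots}\label{SecRoots}

The \emph{self-intersection locus} of $\Delta$ consists of the polynomials divisible by the square of a quadratic, that is, those with two distinct repeated roots or with a root of multiplicity at least four. It is shown in \cite[\S\S5--6]{Hov08} that this is the zero set of the conductor of $S$, and that it is the set where the matrix has nullity at least two. The meaning of larger nullities is left there as a question. The following theorem answers it and contains both results.

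\begin{theorem}\label{ThmNullity}
Let $f\in\KK[x]$ be monic of degree $n$, and let its distinct repeated roots have multiplicities $\mu_1,\dots,\mu_\ell$. Any square presentation matrix of $S$, specialized at $f$, has nullity
\[ \sum_{i=1}^\ell\max(1,\mu_i-2). \]
This number is at least two exactly on the self-intersection locus, which is also the zero set of the conductor of $R/(D_n)\subset S$.
\end{theorem}

\begin{proof}
The nullity is the dimension of the fibre of $S$ at $f$, so the formula follows from Theorem \ref{ThmSecond} and Lemma \ref{LemLocal}. The sum is at least two precisely when $\ell\geq2$ or some $\mu_i\geq4$. The conductor is the annihilator of the finitely generated module $S/(R\cdot1)$. By Nakayama's lemma, it vanishes at $f$ if and only if $1$ fails to span the fibre of $S$. Since that fibre is a $\KK$-algebra, this happens if and only if its dimension is at least two.
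\end{proof}

The answer suggested at the end of \cite{Hov08} was that nullity at least $i+2$ should characterize the $i$th derivatives of polynomials having two or more roots of multiplicity $i+2$. Theorem \ref{ThmNullity} shows that both implications fail for $i=1$. The derivative $x^2(x-1)^2(x-\frac12)$ of $\frac16x^3(x-1)^3$ has nullity only two. On the other hand, $x^2(x^2-1)^2$ has nullity three, but each of its primitives takes distinct values $c-\frac8{105}$, $c$, $c+\frac8{105}$ at $-1$, $0$, $1$, and so has at most one triple root.

\begin{thebibliography}{FIMT22}

\bibitem[Arn81]{Arn81}
V.~I. Arnol'd, \emph{Lagrangian manifolds with singularities, asymptotic rays, and the open swallowtail}, Funct. Anal. Appl. \textbf{15} (1981), 235--246.

\bibitem[BFI20]{BFI20}
R.-O. Buchweitz, E.~Faber, and C.~Ingalls, \emph{A McKay correspondence for reflection groups}, Duke Math. J. \textbf{169} (2020), 599--669; arXiv:1709.04218.

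\bibitem[Eis80]{Eis80}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[FIMT22]{FIMT22}
E.~Faber, C.~Ingalls, S.~May, and M.~Talarico, \emph{Matrix factorizations of the discriminant of $S_n$}, arXiv:2209.03375 (2022).

\bibitem[Giv82]{Giv82}
A.~B. Givental, \emph{Manifolds of polynomials having a root of fixed multiplicity, and the generalized Newton equation}, Funct. Anal. Appl. \textbf{16} (1982), 10--14.

\bibitem[Giv88]{Giv88}
A.~B. Givental, \emph{Singular Lagrangian manifolds and their Lagrangian mappings} (1988); English translation in J. Soviet Math. \textbf{52} (1990), 3246--3278.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

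\bibitem[Hov08]{Hov08}
B.~Hovinen, \emph{A new determinantal formula for the classical discriminant}, arXiv:0812.1197 (2008).

\bibitem[Hov09]{Hov09}
B.~Hovinen, \emph{Matrix factorizations of the classical discriminant}, Ph.D. thesis, University of Toronto, 2009.

\bibitem[Ish12]{Ish12}
G.~Ishikawa, \emph{Singularities of tangent varieties to curves and surfaces}, arXiv:1201.2778 (2012).

\bibitem[MP89]{MP89}
D.~Mond and R.~Pellikaan, \emph{Fitting ideals and multiple points of analytic mappings}, Algebraic geometry and complex analysis (P\'atzcuaro, 1987), Lecture Notes in Math. 1414, Springer, 1989, 107--161.

\bibitem[SvS04]{SvS04}
C.~Sevenheck and D.~van Straten, \emph{Rigid and complete intersection Lagrangian singularities}, Manuscripta Math. \textbf{114} (2004), 197--209; arXiv:math/0311503.

\end{thebibliography}

\end{document}
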